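\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ent}{\mathbf{Ent}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\bL}{\overline\Lambda}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Modified logarithmic Sobolev inequalities\\ for unconditional log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that an unconditional log-concave measure on $\R^n$ satisfies a modified logarithmic Sobolev inequality, in the range between exponential and Gaussian behavior, if and only if its Laplace transform obeys the corresponding bound. The constants do not depend on the dimension. This extends the known criteria on the line to dependent coordinates and gives the optimal infimum convolution inequality in this range. At the exponential endpoint we obtain Talagrand's two-level concentration up to a power of $\log\log n$ in the Gaussian term. We also show that the inequality of Gentil, Guillin and Miclo is stable under all even log-concave perturbations.
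\end{abstract}

\section{Introduction}
This paper deals with the entropy inequalities that describe concentration between the exponential and the Gaussian regimes. On the line they can be decided by Hardy type criteria, and they pass to product measures. Much less is known for dependent coordinates if the constants must not depend on the dimension. We show that for a large class of log-concave measures it is enough to look at linear functions.

\medskip
Given an even convex function $\Theta$ on $\R^n$, say that a probability measure $\mu$ satisfies $\LS(\Theta)$ if every bounded Lipschitz $f$ verifies
$$\ent_\mu(e^f)\le\int\Theta(\nabla f)\,e^f d\mu,$$
where $\ent_\mu(g)=\int g\log g\,d\mu-\int g\,d\mu\,\log\int g\,d\mu$. A quadratic $\Theta$ gives the classical logarithmic Sobolev inequality. Let $\nu_\alpha$ be the probability measure on $\R$ with density proportional to $e^{-|t|^\alpha}$. Bobkov and Ledoux \cite{BL97} found the inequality satisfied by $\nu_1^n$ and recovered from it Talagrand's two-level concentration \cite{T}. For $\alpha\in(1,2)$ and $q=\alpha/(\alpha-1)$, Gentil, Guillin and Miclo \cite{GGM} proved that $\nu_\alpha^n$ satisfies $\LS(C_\alpha S_q)$, where
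$$S_q(u)=\sum_{i=1}^nH_q(u_i),\qquad H_q(t)=\max(t^2,|t|^q).$$
Barthe and Roberto \cite{BR} then gave criteria on the line for general functions $H$ with $H(t)/t^2$ non-decreasing and $H(t)/t^q$ non-increasing. All these results reach high dimensions by tensorization. For $\alpha\ge2$ there is another route, through the Pr\'ekopa-Leindler inequality, which also covers log-concave perturbations of $\nu_\alpha^n$ \cite{BL00}. It breaks down for $\alpha<2$, because the potential flattens at infinity.

Call $\Theta$ \emph{superquadratic} if $\Theta(su)\le s^2\Theta(u)$ for $s\in[0,1]$. For a centered measure $\mu$ set
$$\Lambda_\mu(u)=\log\int e^{\langle u,x\rangle}d\mu(x),\qquad \bL_\mu(u)=\sup_{0<s\le1}\frac{\Lambda_\mu(su)}{s^2}.$$
Thus $\bL_\mu$ is the smallest superquadratic function above $\Lambda_\mu$, and it is convex. By Herbst's argument, $\LS(\Theta)$ with $\Theta$ superquadratic forces $\Theta\ge\bL_\mu$. Our main result is a converse. \emph{If $\mu$ is unconditional and log-concave, and $\Lambda_\mu\le S_q$ for some finite $q\ge2$, then}
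\begin{equation}\label{eq:main}
\ent_\mu(e^f)\le\int\Big(\bL_\mu(C\nabla f)+Cq^{20}|\nabla f|^2\Big)e^f d\mu
\end{equation}
\emph{with a universal constant $C$} (Theorem~\ref{th:main}). Here unconditional means invariant under changes of signs of the coordinates. In particular, for the functions $H$ of \cite{BR}, such a measure satisfies the inequality of a product measure, with energy $\sum_iH(\partial_if)$, exactly when its Laplace transform allows it (Corollary~\ref{cor:crit}).

The proof is a self-improvement argument. Assume that \eqref{eq:main} holds with a very large coefficient $M$ in front of $|\nabla f|^2$. Given a smooth $f$, we reveal a Poisson sample of the coordinates that carry $\nabla f$. The assumed inequality shows that this sample holds little information, so the revealed coordinates are controlled by linear functions. What is left is absorbed by the remainder terms of a transport inequality, and $M$ can be replaced by $M/2$.

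Section~2 contains the transport tools. Section~3 runs the argument for potentials whose Hessian is bounded below by a diagonal matrix that may vanish at infinity. No symmetry is needed there, and we deduce that every even log-concave perturbation of $\nu_\alpha^n$, $\alpha\in(1,2)$, satisfies the inequality of \cite{GGM} (Corollary~\ref{cor:pert}). Unconditional measures are treated in Section~4. Section~5 is devoted to concentration, including the exponential endpoint.

Lata{\l}a and Wojtaszczyk \cite{LW} conjectured that every symmetric log-concave measure satisfies the infimum convolution inequality with cost $\Lambda_\mu^*(\cdot/C)$. They proved it for product measures and $\ell_p$ balls; see \cite{LN} for a general dimension-dependent concentration bound. Several consequences of the conjecture were established recently. The dimension-free Poincar\'e inequality of Kannan, Lov\'asz and Simonovits was obtained in \cite{MZ} for unconditional measures, and in general in \cite{BKL,BK} and in the work of Song and Zhang discussed in \cite{BKL}. The preprint \cite{OAI} gives the logarithmic Sobolev inequality for all subgaussian log-concave measures, which corresponds to $q=2$ above. Zhang \cite{Z} compared weak and strong moments of norms. The first two results involve only the Euclidean length of the gradient, and the third only norms, so they do not yield two-level concentration. We do not use any of them. Earlier modified inequalities for log-concave measures \cite{K,BKo} rest on the integrability of a norm and depend on the dimension through it. The dimension-free inequalities of \cite{CG,KM} for unconditional measures carry unbounded weights, which cost a power of $\log n$.

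We do not prove the full conjecture of \cite{LW}, even for unconditional measures. Our cost is built on $\bL_\mu$, so it does not see tails that are lighter than Gaussian. Also, without the assumption $\Lambda_\mu\le S_q$ we lose a power of $\log\log n$ (Theorem~\ref{th:endpoint}).

\bigskip
Let us fix some notation. The letter $C$ denotes universal constants whose value may change. A \emph{Young function} is here an even convex $\Theta:\R^n\to[0,\infty)$ with $\Theta(0)=0$. Its Legendre transform is $\Theta^*$, and $\Theta^{\oplus N}(u^1,\dots,u^N)=\sum_k\Theta(u^k)$. By subadditivity of entropy, $\LS(\Theta)$ for $\mu$ implies $\LS(\Theta^{\oplus N})$ for $\mu^N$. We write $\mu_f$ for the probability measure proportional to $e^f\mu$, and $D(\nu)=\ent_\mu(d\nu/d\mu)$ when the reference measure $\mu$ is clear. So $\LS(\Theta)$ reads $D(\mu_f)\le\int\Theta(\nabla f)d\mu_f$. We often use
\begin{equation}\label{eq:gibbs}
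\int g\,d\nu\le D(\nu)+\log\int e^gd\mu.
\end{equation}
Log-concave measures are probability measures with a density $e^{-V}$, where $V:\R^n\to(-\infty,\infty]$ is convex. Such a measure is \emph{regular} if its density is continuous and compactly supported and $V-c|x|^2$ is convex for some $c>0$. It is \emph{isotropic} if it is centered with identity covariance. The support function of a symmetric convex body $B$ is $h_B$; a function is $1$-Lipschitz for the norm $h_B$ exactly when it is Lipschitz and its gradient lies in $B$ almost everywhere. The Appendix gathers the approximation results that we need.

\section{Transport inequalities and smooth tilts}
We begin with two classical consequences of $\LS(\Theta)$, due to Herbst and to Bobkov, Gentil and Ledoux \cite{BGL}.

\begin{proposition}\label{prop:herbst}
Let $\mu$ be log-concave and satisfy $\LS(\Theta)$ for a superquadratic Young function $\Theta$.
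\begin{enumerate}
\item Every Lipschitz $F$ verifies $\log\int e^{F-\mu(F)}d\mu\le\|\Theta(\nabla F)\|_\infty$.
\item Assume that $\Theta$ is superlinear and let $Qf(x)=\inf_y\{f(y)+\Theta^*(x-y)\}$. Then $\log\int e^{Qf}d\mu\le\int f\,d\mu$ for bounded Lipschitz $f$. Consequently every $\nu$ has a coupling $(X,X')$ with $\mu$ such that $\E\,\Theta^*(X-X')\le D(\nu)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By truncation we may take $F$ bounded. The derivative of $s^{-1}\log\int e^{sF}d\mu$ is $s^{-2}D(\mu_{sF})$, which is at most $\|\Theta(\nabla F)\|_\infty$ for $s\le1$. This gives 1. The Hopf-Lax solution $f_s=\inf_y\{f(y)+s\Theta^*((\cdot-y)/s)\}$ is Lipschitz and satisfies $\partial_sf_s=-\Theta(\nabla f_s)$ almost everywhere. Hence $s^{-1}\log\int e^{sf_s}d\mu$ has derivative $s^{-2}D(\mu_{sf_s})-\int\Theta(\nabla f_s)d\mu_{sf_s}\le0$ on $(0,1]$. The coupling is provided by \eqref{eq:gibbs} and Kantorovich duality.
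\end{proof}

The next lemma is the transport proof of the HWI inequality \cite{OV,C02}, in which we keep the remainder terms, as in \cite{C17}. We recall the facts on which it rests \cite{GM,C04}. Let $c$ be an even superlinear $C^2$ function with positive definite Hessian, and let $\Gamma=c^*$. Let $\nu,\nu'$ be compactly supported probability measures with densities $\varrho,\varrho'$. The optimal coupling for the cost $c(x-y)$ is given by a map
$$T(x)=x-d(x),\qquad d=\nabla\Gamma(\nabla\phi),$$
where $\phi:\R^n\to\R$ is locally semiconcave. The distributional Hessian of $\phi$ is $\nabla^2\phi\,dx-\Sigma$, where $\Sigma$ is a singular measure with values in the positive semidefinite matrices. At $\nu$-almost every point the matrix $A=\nabla^2\Gamma(\nabla\phi)\nabla^2\phi$ has real eigenvalues less than $1$, and $\varrho=\varrho'(T)\det(\mathrm{Id}-A)$. A subscript $h$ will denote convolution with a smooth even probability density supported in the ball of radius $h$.

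\begin{lemma}\label{lem:hwi}
Let $\mu=e^{-V}dx$ be regular, and let $\nu=\mu_f$, $\nu'=\mu_g$ with $f,g$ Lipschitz. With the above notation set $J=\int\langle\nabla f,d\rangle d\nu$. Then
\begin{equation}\label{eq:hwi}
D(\nu)-D(\nu')+\int\big(V(T)-V+\langle\nabla V,d\rangle\big)d\nu\le J,
\end{equation}
and the integrand is non-negative. If moreover $\nu'=\mu$ and $\nabla^2\Gamma\ge2M\,\mathrm{Id}$, one can write $2M\nabla^2\phi_h=U_h+U'_h$ with
\begin{equation}\label{eq:hess}
\limsup_{h\to0}\int\|U_h\|_{HS}\,d\nu\le2\sqrt J,\qquad\limsup_{h\to0}\int\|U'_h\|_{\tr}\,d\nu\le4J,
\end{equation}
where $\|\cdot\|_{HS}$ and $\|\cdot\|_{\tr}$ are the Hilbert-Schmidt and trace norms.
\end{lemma}
\begin{proof}
Let $M\ge0$ be such that $\nabla^2\Gamma\ge2M\,\mathrm{Id}$. The density $e^{-V}$ is absolutely continuous and unimodal on every line, so $\varrho$ is continuous, compactly supported and in $W^{1,1}$. We have
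$$\mathrm{div}\big(\nabla\Gamma(\nabla\phi_h)\big)\le\tr\big(\nabla^2\Gamma(\nabla\phi_h)(\nabla^2\phi)_h\big)-2M\,\tr\,\Sigma_h.$$
Integrate against $\varrho$ and let $h\to0$. Since $\nabla\phi_h\to\nabla\phi$ almost everywhere and locally boundedly, and $(\nabla^2\phi)_h\to\nabla^2\phi$ in $L^1_{loc}$, we get
$$\int\langle\nabla V-\nabla f,d\rangle d\nu\le\int\tr A\,d\nu-2M\int\varrho\,d(\tr\,\Sigma).$$
On the other hand, the Jacobian equation gives $D(\nu)-D(\nu')=\int\big(V-V(T)+\log\det(\mathrm{Id}-A)\big)d\nu$. Combining the two relations proves \eqref{eq:hwi}, with the extra term
$$\mathcal R=\int\big(-\tr A-\log\det(\mathrm{Id}-A)\big)d\nu+2M\int\varrho\,d(\tr\,\Sigma)$$
on its left side. Now $-t-\log(1-t)\ge\frac14\min(t^2,|t|)$ for $t<1$. So $\mathcal R\ge0$, and $\mathcal R\le J$ when $\nu'=\mu$.

With $G=\nabla^2\Gamma(\nabla\phi)$, the matrix $A$ is similar to $G^{1/2}\nabla^2\phi\,G^{1/2}$, whose singular values dominate those of $2M\nabla^2\phi$. Let $U$ be the part of $2M\nabla^2\phi$ with eigenvalues in $[-1,1]$, and let $U'$ be the measure $(2M\nabla^2\phi-U)dx-2M\Sigma$. Then $\int\|U\|_{HS}^2d\nu+\int\varrho\,d\|U'\|_{\tr}\le4\mathcal R$. Mollifying and using the continuity of $\varrho$ yields \eqref{eq:hess}.
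\end{proof}

We now show that it suffices to test $\LS$ on functions with uniformly bounded first and second derivatives. Principles of this kind are known, with a loss of a constant factor, under convexity \cite{M} or through tensorization \cite{G}. Since we will iterate, it is essential that the loss below is only $1+\eps$.

\begin{proposition}\label{prop:smooth}
Let $\mu$ be regular, $\eps\in(0,1]$, and let $\Theta$ be a Young function with $\Theta(u)\ge b|u|^2$, $b>0$. Assume that for all $N\ge1$ and $p>0$, every $C^1$ function $F$ on $\R^{nN}$ such that
$$\Theta^{\oplus N}(\nabla F)\le p\quad\mbox{and}\quad\nabla F\mbox{ is }\tfrac{2}{\eps b}\mbox{-Lipschitz}$$
verifies $D((\mu^N)_F)\le p/2$. Then $\mu$ satisfies $\LS\big(\Theta((1+\eps)\,\cdot)\big)$.
\end{proposition}
\begin{proof}
Let $\nu=\mu_f$ with $f$ Lipschitz, and let $p_0>\int\Theta((1+\eps)\nabla f)d\nu$. Set $p=Np_0$ and $B=\{\Theta^{\oplus N}\le p\}$. The class $\mathcal F$ of functions in the statement is convex, and compact up to additive constants for local uniform convergence. Let $F$ maximize $\int F\,d\nu^N-\log\int e^Fd\mu^N$ over $\mathcal F$, and put $\nu'=(\mu^N)_F$. The first order condition and \eqref{eq:gibbs} give, for all $G\in\mathcal F$,
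$$\int G\,d(\nu^N-\nu')\le\int F\,d(\nu^N-\nu')\le D(\nu^N)-D(\nu')=:\Delta.$$
By Lemma~\ref{lem:LL} with $t=\eps b/2$, every function which is $1$-Lipschitz for $h_B$ differs from an element of $\mathcal F$ by a function with values in $[0,\eps p/2]$. Hence the optimal transport cost $W$ between $\nu^N$ and $\nu'$ for the norm $h_B$ is at most $\Delta+\eps p/2$.

Choose a cost $c$ as in Lemma~\ref{lem:hwi} with $|c-h_B|\le1$ on the set of differences of points of the support of $\mu^N$. Its optimal displacement $d$ from $\nu^N$ to $\nu'$ satisfies $\int h_B(d)d\nu^N\le W+2$. Let $\theta=(\nabla f(x^k))_{k\le N}$. By the law of large numbers, $(1+\eps)\theta\in B$ with $\nu^N$-probability tending to $1$. Also $|\langle\theta,d\rangle|=O(N)$ uniformly. So \eqref{eq:hwi} gives
$$(1+\eps)\Delta\le W+o(N)\le\Delta+\eps p/2+o(N).$$
Thus $ND(\nu)=\Delta+D(\nu')\le Np_0+o(N)$, and $D(\nu)\le p_0$.
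\end{proof}

\section{The case of diagonally curved potentials}
Let $v$ be the even function with $v(0)=0$ and $v''(t)=(1+|t|)^{-3}$. Fix $\rho\in(0,1]$, $K\ge1$, $q\ge2$ and an unconditional Young function $\Psi$. In this section $\mu=e^{-V}dx$ satisfies
\begin{equation}\label{eq:curv}
x\mapsto V(x)-\rho\sum_iv(x_i)\quad\mbox{is convex},
\end{equation}
\begin{equation}\label{eq:lap}
\log\int\prod_i\cosh(u_ix_i)\,d\mu(x)\le\Psi(u)\le S_q(Ku),\qquad u\in\R^n.
\end{equation}
The first inequality in \eqref{eq:lap} holds whenever $\Lambda_\mu\le\Psi$, by averaging over signs. Both assumptions pass to $\mu^N$ and $\Psi^{\oplus N}$. We abbreviate by $\LS(a,M)$ the inequality with function $\Psi(au)+M|u|^2$.

Up to and including Proposition~\ref{prop:step} we work in the following setting. The measure $\mu$ is regular, $q$ is an even integer, and $\mu$ satisfies $\LS(a,M)$ with
$$1000\le a\le2000,\qquad M=m^{10},\qquad m\ge C_0Kq^2/\rho.$$
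Here $C_0$ is a large universal constant, on which the constants $C$ do not depend. We are given $p>0$ and a $C^1$ function $F$ whose gradient $\theta=\nabla F$ verifies
\begin{equation}\label{eq:F}
\Psi\big(a(1+\tfrac1m)\theta\big)+\tfrac M8|\theta|^2\le p,\qquad\theta\mbox{ is }\tfrac1t\mbox{-Lipschitz},\quad t=\tfrac{m^9}{16}.
\end{equation}
Our aim is to bound the entropy of $\nu=\mu_F$ by $p/2$. For now $\LS(a,M)$ only gives $D(\nu)\le8p$.

\subsection{Sampling the coordinates}
Let $(P_s)$ be the diffusion semigroup of $\mu$ (see Lemma~\ref{lem:semi}). Set
$$\delta=10^{-8},\qquad s=\delta t,\qquad\tau_0=m^{-4},\qquad\chi(z)=\min\big(1,(|z|-1)_+\big).$$
Let $\sigma$ be the measure on $[0,\tau_0]$ made of a unit mass at $0$ and of the density $2\tau/\tau_0^2$. For $i\le n$ and $0<\tau\le\tau_0$ define functions on the support of $\mu$ by
$$W_{i,0}=\chi(\theta_i/\tau_0),\qquad W_{i,\tau}=\min\big(1,\delta^{-1}P_s[\chi(\theta_i/\tau)]\big),\qquad\lambda_i=\int W_{i,\tau}^q\,d\sigma(\tau).$$
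Let $X$ have law $\nu$. Given $X$, let $\xi_1,\dots,\xi_n$ be independent Poisson variables with means $\lambda_i(X)$. Denote by $\nu_\xi$ the conditional law of $X$ given $\xi$, and let $I=\{i;\ \xi_i\ge1\}$.

\begin{lemma}\label{lem:sample}
It holds $\E|I|\le p$ and $\E\,D(\nu_\xi)\le10p$.
\end{lemma}
\begin{proof}
Both $\#\{i;\ |\theta_i|\ge\tau_0\}$ and $\sum_i\int_{\tau>0}\chi(\theta_i/\tau)d\sigma$ are at most $|\theta|^2/\tau_0^2\le8p/m^2$. Hence $\sum_i\lambda_i\le Cp/m^2\le p$, which is the first claim.

Next we check that almost everywhere, for all $i,j,\tau$,
\begin{equation}\label{eq:W}
|\nabla W_{i,\tau}|^2\le\frac C{m^9},\qquad\sum_i\int(\partial_jW_{i,\tau})^2d\sigma\le\frac C{m^9},\qquad\sum_i\int|\nabla W_{i,\tau}|^2d\sigma\le\frac{Cp}{m^{11}}.
\end{equation}
The vector $(W_{i,0})_i$ has Lipschitz constant at most $1/(t\tau_0)=16m^{-5}$, and at most $8p/m^2$ of its coordinates have a non-zero gradient at a given point. This settles the contribution of $\tau=0$. For $\tau>0$, the first and third bounds follow from $2s|\nabla P_sg|^2\le P_s(g^2)$. For the second one, the curve $z\mapsto(\chi(z/\tau))_{\tau>0}$ in $L^2(\sigma)$ has squared speed at most $\int_{|z|/2}^{|z|}2\,d\tau/(\tau\tau_0^2)\le2/\tau_0^2$. So the Hilbert-valued map $x\mapsto(\chi(\theta_i(x)/\tau))_{i,\tau}$ is $Cm^{-5}$-Lipschitz. Applying $P_s$ and truncating preserves this property, and \eqref{eq:W} follows.

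The density of $\nu_\xi$ with respect to $\mu$ is proportional to the Lipschitz function $e^F\prod_ie^{-\lambda_i}\lambda_i^{\xi_i}$. Where it is positive, its logarithmic gradient is almost everywhere $\theta+\zeta$, with
$$\zeta=\sum_{i;\ \lambda_i>0}(\xi_i-\lambda_i)\nabla\log\lambda_i.$$
Inequality $\LS$ extends to non-negative Lipschitz densities $g$: apply it to $\log(g+c)$, note that $(g+c)\Theta(\nabla g/(g+c))$ is non-increasing in $c$, and let $c\to0$. Given $X$ the vector $\zeta$ is centered. Using the convexity of $\Psi$, \eqref{eq:F} and \eqref{eq:lap}, we obtain
\begin{equation}\label{eq:post}
\E\,D(\nu_\xi)\le\E\big(\Psi(a\theta+a\zeta)+M|\theta+\zeta|^2\big)\le8p+\E\,S_q(L\zeta)+M\,\E|\zeta|^2,\qquad L=2aKm.
\end{equation}

Set $\eta=Cqm^{-9/2}$ and $b_j=q^2\sum_i\int(\partial_jW_{i,\tau})^2d\sigma$. By \eqref{eq:W}, $b_j\le\eta^2$ and $M\sum_jb_j\le Cq^2p/m\le p$. For $2\le k\le q$, the $k$-th cumulant of $\zeta_j$ given $X$ is $\sum_i\lambda_i(\partial_j\log\lambda_i)^k$. By H\"older's inequality its absolute value is at most
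$$q^k\sum_i\int W_{i,\tau}^{q-k}|\partial_jW_{i,\tau}|^kd\sigma\le\eta^{k-2}b_j.$$
The $q$-th moment is a sum of products of cumulants over at most $q^q$ partitions. Hence $\E(\zeta_j^2|X)\le b_j$ and $\E(\zeta_j^q|X)\le q^q\eta^{q-2}b_j$. For $C_0$ large we have $Lq\eta\le1$ and $L^2(1+q^2)\le M$. So each of the last two terms of \eqref{eq:post} is at most $M\,\E\sum_jb_j\le p$.
\end{proof}

Let $g_i$ be the supremum of the $\tau\in(0,\tau_0]$ for which $P_s[\chi(\theta_i/\tau)]\ge\delta$, or $0$ if there is none. It is a local quantile of $|\theta_i|$. The next lemma says that the coordinates which carry the gradient are not large. It uses the familiar fact that a linear functional selected with little information behaves like a fixed one (see \cite{RZ}, and \cite{Z} in the log-concave setting).

\begin{lemma}\label{lem:test}
Let $T$ be any map sending $\nu$ to $\mu$, and $R_i=|X_i|+|T_i(X)|$. Then, all functions being evaluated at $X$,
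$$\E\sum_i|\theta_i|R_i\ind_{|\theta_i|\ge2\tau_0}\le\frac p8,\qquad\E\sum_ig_i^2R_i\le48K\tau_0^2\,p.$$
\end{lemma}
\begin{proof}
The conditional law of $T(X)$ given $\xi$ has average entropy equal to the mutual information of $T(X)$ and $\xi$. This is at most the mutual information of $X$ and $\xi$, which is $\E D(\nu_\xi)-D(\nu)\le10p$. So the bounds below hold for $T(X)$ as well as for $X$.

For a set $S$ of coordinates, let $B_S=\{u\in\R^S;\ \Psi(u)\le p\}$ and $\|x\|_S=\sup_{u\in B_S}\langle u,x\rangle$. By \eqref{eq:lap}, $B_S$ is a convex body of $\R^S$, and $\int e^{\sum|u_ix_i|}d\mu\le2^{|S|}e^{\Psi(u)}$ for $u\in\R^S$. Take a $\frac12$-net of $B_S$ with at most $5^{|S|}$ points, and then take $u=\ind_S/K$. This gives
$$\log\int e^{\|x\|_S/2}d\mu\le p+3|S|,\qquad\log\int e^{\sum_{i\in S}|x_i|/K}d\mu\le2|S|.$$
Apply \eqref{eq:gibbs} conditionally on $\xi$, with $S=I$. By Lemma~\ref{lem:sample}, $\E\|X\|_I\le28p$ and $\E\sum_{i\in I}|X_i|\le12Kp$. Since $\Psi$ is unconditional and $\Psi(a\theta)\le p$, we have $a\sum_{i\in I}|\theta_ix_i|\le\|x\|_I$ for every $x$. Therefore
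$$\E\sum_{i\in I}|\theta_i|R_i\le\frac{56p}a,\qquad\E\sum_{i\in I}R_i\le24Kp.$$
Finally $\mathbb P(i\in I|X)\ge\frac12\min(1,\lambda_i)$. Moreover $\lambda_i\ge1$ when $|\theta_i|\ge2\tau_0$, and $\min(1,\lambda_i)\ge g_i^2/\tau_0^2$ always.
\end{proof}

\subsection{Upper bounds on the entropy. Sufficient conditions}
\begin{proposition}\label{prop:step}
In the above setting, $D(\nu)\le p/2$.
\end{proposition}
\begin{proof}
Let $\Gamma_0(u)=\sum_i\big((aKu_i)^2+(aKu_i)^q\big)$ and $\Gamma(u)=\Gamma_0(u)+M|u|^2$. By \eqref{eq:lap}, $\mu$ satisfies $\LS(\Gamma)$. Let $T(x)=x-d(x)$ be the optimal map from $\nu$ to $\mu$ for the cost $\Gamma^*$, with potential $\phi$, and put $z=2M\nabla\phi$. Then $d-z=\nabla\Gamma_0(\nabla\phi)$ has the same signs as $z$, so $|z_i|\le|d_i|\le R_i$. Also $\Gamma^*(d)=\Gamma_0^*(d-z)+|z|^2/(4M)$. Proposition~\ref{prop:herbst} and $D(\nu)\le8p$ give
\begin{equation}\label{eq:z}
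\E\,\Gamma_0^*(d-z)\le8p,\qquad\E|z|^2\le32Mp,\qquad\|\theta\|_\infty(\E|z|^2)^{1/2}\le16p.
\end{equation}
Let $J=\E\langle\theta,d\rangle$. By \eqref{eq:hwi} and \eqref{eq:curv},
\begin{equation}\label{eq:J}
D(\nu)+\frac\rho2\,\E\sum_i\frac{d_i^2}{(1+R_i)^3}\le J.
\end{equation}
So it is enough to bound $J$. Let $w_i$ be the truncation of $\theta_i$ to $[-2\tau_0,2\tau_0]$, and write
$$J=\E\langle\theta-w,d\rangle+\E\langle w,d-z\rangle+\E\langle w-P_sw,z\rangle+\E\langle P_sw,z\rangle.$$

The first term is at most $p/8$ by Lemma~\ref{lem:test}. For the second one, Young's inequality and \eqref{eq:z} yield
$$\E\langle w,d-z\rangle\le2aK\tau_0\,\E\Big(\Gamma_0\Big(\frac w{2aK\tau_0}\Big)+\Gamma_0^*(d-z)\Big)\le2aK\tau_0\Big(\frac{4p}{m^2}+8p\Big)\le\frac{CKp}{m^4}.$$

For the third term, let $Z_r$ be the Jacobian matrix of $P_rw$. By Lemma~\ref{lem:semi}, its operator norm is at most $1/t$, and $\|Z_r\|_{HS}^2\le4p/(rM)$. We apply \eqref{eq:dirichlet} to the functions $w_i$ and $e^F\partial_i\phi_h$ and sum over $i$. With $z_h=2M\nabla\phi_h$ this gives
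$$\E\langle w-P_sw,z_h\rangle=\int_0^s\E\big(\tr(Z_r\,2M\nabla^2\phi_h)+\langle Z_r\theta,z_h\rangle\big)dr.$$
Let $h\to0$. By \eqref{eq:hess}, \eqref{eq:z} and $s=\delta t\le\delta M$,
$$\E\langle w-P_sw,z\rangle\le8\sqrt{\frac{sJp}M}+\frac st(4J+16p)\le20\sqrt\delta\,(J+p).$$

We turn to the last term. Since $\ind_{|y|\ge2}\le\chi(y)\le y^2$, the definition of $g_i$ implies $g_i^2\le P_s(\theta_i^2)/\delta$ and
$$|P_sw_i|\le2\int_0^{\tau_0}P_s[\chi(\theta_i/\tau)]\,d\tau\le2g_i+2\int_0^\infty\min\Big(\delta,\frac{P_s(\theta_i^2)}{\tau^2}\Big)d\tau=2g_i+4\sqrt{\delta P_s(\theta_i^2)}.$$
By \eqref{eq:z} the square roots contribute at most $64\sqrt\delta\,p$. It remains to estimate $\E\sum g_i|z_i|$, which we split according to the size of $R_i$. From \eqref{eq:J} and $|z_i|\le|d_i|$,
$$\E\sum_ig_i|z_i|\ind_{R_i\le m^3}\le\Big(\frac{8p}{\delta M}\Big)^{1/2}\Big(\frac{16m^9J}\rho\Big)^{1/2}\le C\sqrt{\frac{pJ}{\rho m}}.$$
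From Lemma~\ref{lem:test} and \eqref{eq:z},
$$\E\sum_ig_i|z_i|\ind_{R_i>m^3}\le\Big(\frac{48K\tau_0^2p}{m^3}\Big)^{1/2}(32Mp)^{1/2}\le Cp\sqrt{\frac Km}.$$
Recall that $\sqrt\delta=10^{-4}$. If $C_0$ is large enough, these bounds add up to $J\le p/8+(J+p)/10$. As $J$ is finite, $D(\nu)\le J\le p/4$.
\end{proof}

\begin{theorem}\label{th:core}
Every log-concave measure which verifies \eqref{eq:curv} and \eqref{eq:lap} satisfies $\LS(\Theta)$ with
$$\Theta(u)=\Psi(Cu)+(CKq^2/\rho)^{10}|u|^2.$$
\end{theorem}
\begin{proof}
As $S_q$ increases with $q$, we may take $q$ to be an even integer. By Lemma~\ref{lem:reg} we may assume that $\mu$ is regular, at the price of replacing $\Psi$ by $\Psi(2\,\cdot)$ and $K$ by $2K$. The Bakry-\'Emery criterion then gives $\LS(1000,M_1)$ for some finite $M_1$.

Suppose that $\LS(a,M)$ holds, with $1000\le a\le2000$ and $m=M^{1/10}\ge C_0Kq^2/\rho$. Proposition~\ref{prop:step} applies to every power $\mu^N$. It provides the hypothesis of Proposition~\ref{prop:smooth} with $\eps=1/m$, $b=M/8$ and the function $\Psi(a(1+\eps)u)+b|u|^2$. Hence
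$$\LS(a,M)\ \Longrightarrow\ \LS\big(a(1+M^{-1/10})^2,\,M/2\big).$$
We iterate from $(1000,M_1)$ until $M^{1/10}<C_0Kq^2/\rho$. The successive values of $M^{-1/10}$ form a geometric progression with sum at most $15/C_0$. So $a$ never exceeds $2000$, whatever the value of $M_1$.
\end{proof}

As a first application we extend the inequality of \cite{GGM} to log-concave perturbations. The idea of controlling them by a correlation inequality comes from Barthe and Klartag \cite{BKl}, who studied their spectral gap.

\begin{corollary}\label{cor:pert}
Let $\alpha\in(1,2]$ and $q=\alpha/(\alpha-1)$. There exists $\kappa$, depending only on $\alpha$, with the following property. For every $n$ and every even convex $U:\R^n\to(-\infty,\infty]$ such that $\mu=e^{-U}\nu_\alpha^n$ is a probability measure, $\mu$ satisfies $\LS(\kappa S_q)$.
\end{corollary}
\begin{proof}
Condition \eqref{eq:curv} holds with $\rho=\alpha-1$. Building on Royen's theorem, Eskenazis, Nayar and Tkocz \cite{ENT} proved that $\nu_\alpha^n(A\cap B)\ge\nu_\alpha^n(A)\nu_\alpha^n(B)$ for symmetric convex sets $A,B$. Apply this to the sublevel sets of $U$ and of $\cosh\langle u,\cdot\rangle$ and integrate. We get $\Lambda_\mu(u)\le\sum_i\Lambda_{\nu_\alpha}(u_i)\le S_q(K_\alpha u)$. Theorem~\ref{th:core} applies with $\Psi=S_q(K_\alpha\,\cdot)$.
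\end{proof}

\begin{remark}
The finiteness of $q$ matters in Lemma~\ref{lem:sample}, where $\zeta$ is small but unbounded. This is why our argument misses the inequality of \cite{BL97}, in which the energy is infinite outside a cube. We have not tried to optimize the exponents.
\end{remark}

\section{Unconditional measures}
In this section $X$ has an unconditional log-concave law $\mu=e^{-V}dx$. We write $X^+=(|X_i|)_i$, and $\eps$ now denotes an independent vector of uniform signs. Products of vectors are taken coordinatewise, so that $\eps X^+$ has law $\mu$.

\subsection{The moduli and the signs}
Convex changes of variables on the orthant create curvature. They were used for unconditional measures in \cite{KM,MZ}, and the case $\beta=0$ below is close to the stretching of \cite{MZ}. For $\beta\in[0,1]$ let
$$\omega_\beta(y)=\int_0^yr(1+r)^{\beta-1}dr,\qquad Y_i=\omega_\beta^{-1}(|X_i|).$$

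\begin{lemma}\label{lem:stretch}
The law of $Y$ satisfies \eqref{eq:curv} with $\rho=1$. If $\E\prod_i\cosh(u_iY_i)\le e^{S_q(25u)}$ for all $u$, then it satisfies $\LS(\Theta)$ with $\Theta(u)=\bL_\mu(Cu)+Cq^{20}|u|^2$. The latter assumption holds if $\Lambda_\mu\le S_q$. It also holds if $\mu$ is isotropic, $\beta>0$ and $q=1+1/\beta$.
\end{lemma}
\begin{proof}
The potential of $Y$ on $(0,\infty)^n$ is, up to a constant,
$$V\big(\omega_\beta(y_1),\dots,\omega_\beta(y_n)\big)-\sum_i\log\omega_\beta'(y_i).$$
The first term is convex, because $\omega_\beta$ is convex and $V$ is convex and coordinatewise non-decreasing on the orthant. Moreover $-(\log\omega_\beta')''\ge y^{-2}-(1+y)^{-2}\ge(1+y)^{-3}$. This proves \eqref{eq:curv}.

Since $\omega_\beta(y)\ge y-\log(1+y)\ge\frac y2-\frac14$, we have $Y_i\le2|X_i|+\frac12$ and $\cosh(u_iY_i)\le e^{u_i^2}\cosh(4u_iX_i)$. Let $\Psi$ be the function $\bL$ of the law of $\eps Y$. Then $\Psi(u)\le\bL_\mu(4u)+|u|^2$, which is at most $S_q(5u)$ when $\Lambda_\mu\le S_q$. Under the assumption of the lemma, $\Psi$ verifies \eqref{eq:lap} with $K=25$, and Theorem~\ref{th:core} applies.

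Now let $\mu$ be isotropic. We use the following bound of Bobkov and Nazarov \cite{BN}:
\begin{equation}\label{eq:BN}
\mathbb P\big(|X_i|\ge r_i\mbox{ for all }i\big)\le\exp\Big(-\sum_ir_i/\sqrt3\Big),\qquad r\in[0,\infty)^n.
\end{equation}
(The left side is log-concave in $r$. Its partial derivatives at $0$ are $-2$ times the densities of the $X_i$ at $0$, and these densities are at least $1/\sqrt{12}$.) By integration, $\E\prod\cosh(u_iY_i)\le\prod\E\cosh(u_iZ)$, where $Z=\omega_\beta^{-1}(\sqrt3\,E)$ and $E$ is a standard exponential variable. From $\omega_\beta(y)\ge(y^{1+\beta}-1)/4$ we get $\max(Z,Z^{1+\beta})\le1+7E$. Hence $\E\cosh(rZ)\le1+3(14r)^2$ for $|r|\le1/14$. For all $r$, Young's inequality gives $\log\E e^{|r|Z}\le1+|14r|^q$. Thus $\log\E\cosh(rZ)\le H_q(25r)$.
\end{proof}

Lipschitz functions of independent signs are not concentrated in general. They become so after averaging over the moduli.

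\begin{lemma}\label{lem:signs}
Assume that $\E X_i^2\le2$ for all $i$. Let $F$ be $L$-Lipschitz for the Euclidean norm and set $\Phi(\eps)=\E_XF(\eps X^+)$. Then $\log\E e^{\Phi-\E\Phi}\le CL^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:LL} with $t=1$ we may assume that $\nabla F$ is $1$-Lipschitz. Let $\eps^i$ be $\eps$ with its $i$-th sign reversed. Put $\Delta_i(\eps)=\Phi(\eps)-\Phi(\eps^i)$ and $a_i(\eps)^2=\E_X(\partial_iF(\eps X^+))^2$, so that $\sum_ia_i^2\le L^2$.

Given the other coordinates, $|X_i|$ has a non-increasing log-concave density $\psi$ on $\R^+$. If $\bar x$ is its mean, then $\int_r^\infty\psi\le\psi(r)/\psi(0)\le2\bar x\,\psi(r)$. So for every $g\ge0$ on the orthant, by Fubini's theorem and the Cauchy-Schwarz inequality,
$$\E\int_0^{|X_i|}g(|X_1|,\dots,r,\dots,|X_n|)\,dr\le2(\E X_i^2)^{1/2}\big(\E g(X^+)^2\big)^{1/2}.$$
Integrating $\partial_iF$ from $\eps^iX^+$ to $\eps X^+$, we deduce $|\Delta_i(\eps)|\le3a_i(\eps)+3a_i(\eps^i)$. Taylor's formula also gives $|\Delta_i(\eps)|\le3a_i(\eps)+4$. Use the first bound when $\Delta_i\le8$ and the second one otherwise. For $s\in[0,1]$ this yields
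$$(\Delta_i(\eps))_+^2e^{s\Phi(\eps)}\le C\big(a_i(\eps)^2e^{s\Phi(\eps)}+a_i(\eps^i)^2e^{s\Phi(\eps^i)}\big).$$
By the logarithmic Sobolev inequality on the discrete cube,
$$\ent(e^{s\Phi})\le s^2\sum_i\E(\Delta_i)_+^2e^{s\Phi}\le Cs^2L^2\,\E e^{s\Phi}.$$
Herbst's argument completes the proof.
\end{proof}

\subsection{Necessary and sufficient conditions}
\begin{theorem}\label{th:main}
Let $\mu$ be an unconditional log-concave measure on $\R^n$ such that $\Lambda_\mu\le S_q$ for some $q\ge2$. Then $\mu$ satisfies $\LS(\Theta)$ with
$$\Theta(u)=\bL_\mu(Cu)+Cq^{20}|u|^2.$$
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:reg} and a dilation by $1/2$ we may assume that $\mu$ is regular. The hypothesis implies $\E X_i^2\le2$. Let $F$ be Lipschitz and let $B$ be an unconditional convex body containing $\nabla F$ almost everywhere. Since $0\le\omega_0'\le1$, for each $\eps$ the function $y\mapsto F((\eps_i\omega_0(y_i))_i)$ is $1$-Lipschitz for $h_B$. Apply Lemma~\ref{lem:stretch} and Proposition~\ref{prop:herbst} for fixed $\eps$, and then Lemma~\ref{lem:signs}. We obtain
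$$\log\int e^{F-\mu(F)}d\mu\le\sup_B\Theta_0,\qquad\mbox{where }\Theta_0(u)=\bL_\mu(Cu)+Cq^{20}|u|^2.$$
Taking for $B$ a sublevel set of $\Theta_0$ turns the right side into $\|\Theta_0(\nabla F)\|_\infty$. By Jensen's inequality and \eqref{eq:gibbs},
$$2D(\mu_F)\le2\int(F-\mu(F))\,d\mu_F\le D(\mu_F)+\|\Theta_0(2\nabla F)\|_\infty.$$
Hence $D(\mu_F)\le\frac12\|\Theta_0(4\nabla F)\|_\infty$. The same holds for $\mu^N$ and $\Theta_0^{\oplus N}$, because $\mu^N$ satisfies our assumptions and $\bL_{\mu^N}\le\bL_\mu^{\oplus N}$. Proposition~\ref{prop:smooth} now gives $\LS(\Theta_0(8\,\cdot))$.
\end{proof}

\begin{corollary}\label{cor:crit}
Let $\Psi$ be a superquadratic Young function on $\R^n$ with $|u|^2\le\Psi(u)\le S_q(u)$, and let $\mu$ be unconditional and log-concave. Let $b\in(0,\infty]$ be the best constant such that $\Lambda_\mu\le\Psi(b\,\cdot)$, and let $\kappa\in(0,\infty]$ be the best constant such that $\mu$ satisfies $\LS(\Psi(\kappa\,\cdot))$. Then
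$$b\le\kappa\le Cq^{10}\,b.$$
\end{corollary}
\begin{proof}
The lower bound is Proposition~\ref{prop:herbst} for linear functions. For the upper bound, dilate $\mu$ so that $b=1$. Then $\bL_\mu\le\Psi\le S_q$, and $\Psi(Cu)+Cq^{20}|u|^2\le\Psi(C'q^{10}u)$ for a universal $C'$.
\end{proof}

This covers $\Psi(u)=\sum_iH(u_i)$ for every even convex $H$ equal to $t^2$ on $[-1,1]$ such that, for $t>0$, $H(t)/t^2$ is non-decreasing and $H(t)/t^q$ is non-increasing. For such $H$ the criterion applies to the usual form $\ent_\mu(f^2)\le\kappa\int\sum_iH(\partial_if/f)f^2d\mu$, with constants depending only on $b$ and $q$.

\section{Concentration of measure}
We first state the infimum convolution inequality, for which Theorem~\ref{th:main} supplies the cost $\bL_\mu^*$.

\begin{theorem}\label{th:ic}
Let $\mu$ be isotropic, unconditional and log-concave, with $\Lambda_\mu\le S_q(K\,\cdot)$ for some $K\ge1$, $q\ge2$. Set $\kappa=CKq^{10}$ and $c(x)=\bL_\mu^*(x/2\kappa)$. Then $\mu$ satisfies $\LS(\bL_\mu(\kappa\,\cdot))$, and every bounded Lipschitz $f$ verifies
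\begin{equation}\label{eq:tau}
\int\exp\Big(\inf_y\{f(y)+c(x-y)\}\Big)d\mu(x)\int e^{-f}d\mu\le1.
\end{equation}
Consequently $\mu(A)\big(1-\mu(A+\{c\le p\})\big)\le e^{-p}$ for all Borel sets $A$ and $p>0$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{th:main} to the law of $X/K$, and use $\bL_\mu(u)\ge|u|^2/2$ to absorb the quadratic term. Let $Q$ be the operator of Proposition~\ref{prop:herbst} for $\Theta=\bL_\mu(\kappa\,\cdot)$. Since $Q(-Qf)\ge-f$, we have both $\log\int e^{QQf}d\mu\le\int Qf\,d\mu$ and $\log\int e^{-f}d\mu\le-\int Qf\,d\mu$. The operator $QQ$ has cost $2c\ge c$, so \eqref{eq:tau} follows. For compact $A$, apply \eqref{eq:tau} to $f=k\min(1,\mathrm{dist}(\cdot,A))$ and let $k\to\infty$. Inner regularity gives the general case.
\end{proof}

If in addition $\Lambda_\mu(su)\le s^2\Lambda_\mu(Lu)$ for $s\le1$, then $\bL_\mu\le\Lambda_\mu(L\,\cdot)$. In that case \eqref{eq:tau} is the inequality conjectured in \cite{LW}, with constant $CKLq^{10}$.

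\begin{example}
Let $\alpha\in(1,2]$. Let $\mu$ be either an even log-concave perturbation of $\nu_\alpha^n$, or an unconditional log-concave measure with $\Lambda_\mu\le\Lambda_{\nu_\alpha^n}$. Corollaries~\ref{cor:pert} and \ref{cor:crit} and the above argument show that, whenever $\mu(A)\ge1/2$,
$$\mu\big(A+C_\alpha\sqrt p\,B_2+C_\alpha p^{1/\alpha}B_\alpha\big)\ge1-2e^{-p},\qquad p>0,$$
where $B_\alpha$ is the unit ball of $\ell_\alpha^n$. For $\mu=\nu_\alpha^n$ this is Talagrand's inequality \cite{T94}.
\end{example}

Our last result needs no assumption on the tails.

\begin{theorem}\label{th:endpoint}
Let $\mu$ be an isotropic unconditional log-concave measure on $\R^n$, and $\ell=\log\log(10n)$. For all Borel sets $A$ with $\mu(A)\ge1/2$ and all $p\ge1$,
$$\mu\big(A+C\{\bL_\mu^*\le p\}+C\ell^{10}\sqrt p\,B_2\big)\ge1-e^{-p}.$$
In particular $\mu\big(A+CpB_1+C\ell^{10}\sqrt p\,B_2\big)\ge1-e^{-p}$.
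\end{theorem}
\begin{proof}
Let $L=4\log(3n)$, $\beta=1/\log(2L+2)$ and $q=1+1/\beta\le C\ell$. For a large universal $C_1$ set
$$B=\{u;\ \bL_\mu(C_1u)+C_1q^{20}|u|^2\le p\},\qquad F(x)=\inf_{y\in A}h_B(x-y).$$
Let $\tilde F$ be $F$ composed with the truncation of every coordinate to $[-L,L]$. If $\omega_\beta(y)\le L$, then $y\le2L+1$ and $\omega_\beta'(y)\le e$. So $y\mapsto\tilde F((\eps_i\omega_\beta(y_i))_i)$ is $e$-Lipschitz for $h_B$. As in the proof of Theorem~\ref{th:main}, Lemmas~\ref{lem:stretch} and \ref{lem:signs} give
$$\E e^{\pm(\tilde F(X)-b)}\le e^{2p},\qquad b=\E\tilde F(X).$$

Next, $|F(X)-\tilde F(X)|\le\|X\|_I$, where $I=\{i;\ |X_i|>L\}$ and $\|x\|_S$ is the supremum of $\langle u,x\rangle$ over $u\in\R^S$ with $\bL_\mu(u)\le p$. The net argument of Lemma~\ref{lem:test} shows that $\E e^{\|X\|_S/2}\le5^{|S|}e^p$. By the Cauchy-Schwarz inequality and \eqref{eq:BN},
$$\E e^{\|X\|_I/4}\le\sum_S\big(e^{-L|S|/\sqrt3}\,5^{|S|}e^p\big)^{1/2}\le e^{p/2}(1+1/n)^n.$$
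Altogether $\E e^{|F(X)-b|/8}\le e^{Cp}$. Since $F$ vanishes on $A$, we get $|b|\le Cp$, and then $\mu(F\ge Cp)\le e^{-p}$.

The set $\{F<Cp\}$ is contained in $A+CpB^\circ$. By convexity, $p\{\bL_\mu\le p\}^\circ\subset\{\bL_\mu^*\le p\}$. Hence $pB^\circ\subset C\{\bL_\mu^*\le p\}+Cq^{10}\sqrt p\,B_2$, which proves the first claim. Finally, \eqref{eq:BN} gives $\bL_\mu(u)\le C|u|^2$ when $\|u\|_\infty\le1/2$, and so $\{\bL_\mu^*\le p\}\subset C(pB_1+\sqrt p\,B_2)$.
\end{proof}

\section{Appendix on regularization}
We collect here three standard tools.

\begin{lemma}\label{lem:reg}
Let $\mu$ be log-concave. There are regular measures $\mu_k\le2\mu$ converging to $\mu$ in total variation, such that $d\mu_k/d\mu$ is log-concave. They are unconditional if $\mu$ is, and $\log\int g\,d\mu_k\le2\log\int g\,d\mu$ for every $g\ge1$.
\end{lemma}
\begin{proof}
Let $\Omega_k$ be the interior of the support of $\mu$, intersected with the open ball of radius $k$. Multiply $\mu$ by $e^{-|x|^2/k}\min(1,k\,\mathrm{dist}(x,\Omega_k^c))$, normalize, and keep the large values of $k$. For the last claim, $\int g\,d\mu_k\le1+2\int(g-1)d\mu\le(\int g\,d\mu)^2$.
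\end{proof}
If all the $\mu_k$ satisfy $\LS(\Theta)$ for a Young function $\Theta$, then so does $\mu$.

\begin{lemma}[\cite{LL}]\label{lem:LL}
Let $B$ be a symmetric convex body contained in the Euclidean ball of radius $L$, let $G$ be $1$-Lipschitz for $h_B$, and let $t>0$. There is a $C^1$ function $\tilde G$ such that $\nabla\tilde G\in B$, $\nabla\tilde G$ is $\frac1t$-Lipschitz, and $G-tL^2\le\tilde G\le G$.
\end{lemma}
\begin{proof}
Take $\tilde G(x)=\sup_y\inf_z\{G(z)+|y-z|^2/(4t)-|x-y|^2/(2t)\}$. Its regularity is the theorem of Lasry and Lions. Both convolutions preserve the Lipschitz constant for any norm. The choices $y=x$ and $z=x$ give the lower and the upper bound respectively.
\end{proof}

For $\mu$ log-concave, let $(P_s)$ be the Markov semigroup associated with the closure of the form $\int|\nabla g|^2d\mu$ on Lipschitz functions. For Lipschitz $g,k$ it satisfies
\begin{equation}\label{eq:dirichlet}
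\int(g-P_sg)\,k\,d\mu=\int_0^s\int\langle\nabla P_rg,\nabla k\rangle\,d\mu\,dr.
\end{equation}
The Bakry-\'Emery estimates hold without smoothness assumptions on $V$, since the support of $\mu$ is an $RCD(0,\infty)$ space.

\begin{lemma}[{\cite[Section 6]{AGS}}]\label{lem:semi}
If $g$ is bounded and $L$-Lipschitz, then $P_sg$ is $L$-Lipschitz on the support of $\mu$, and $2s|\nabla P_sg|^2\le P_s(g^2)$ almost everywhere.
\end{lemma}
By testing against unit vectors, the first assertion extends to Hilbert-valued $g$.

\noindent{\it Mathematics Subject Classification}: 26D10, 60E15, 52A23.\\
{\it Keywords}: Sobolev inequalities, log-concave measures, concentration.
\end{document}
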